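\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\bo}{\mathrm{box}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title{Boxicity and topological minors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\sloppy

\begin{abstract}
The boxicity of a graph is the smallest dimension in which it is an intersection graph of axis-parallel boxes. We prove that if all topological minors of a graph have average degree at most $d$, then its boxicity is $O(d\log d)$, which is best possible. It follows that in every class closed under topological minors, the largest boxicity and the largest average degree agree up to a logarithmic factor. The theorem contains the recent optimal bound for graphs of bounded degree, and gives nearly linear bounds for graphs with an excluded minor or immersion. It also bounds the dimension of posets.
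\end{abstract}
\maketitle

\section{Introduction}

A \emph{box} in $\mathbb{R}^m$ is a product of $m$ closed intervals. The \emph{boxicity} $\bo(G)$ of a graph\footnote{All graphs are finite and simple, and logarithms are in base 2.} $G$, introduced by Roberts~\cite{Rob69}, is the smallest $m\ge1$ for which the vertices of $G$ can be mapped to boxes in $\mathbb{R}^m$ so that two vertices are adjacent exactly when their boxes meet. Equivalently, it is the smallest number of interval supergraphs of $G$ on $V(G)$ such that each non-edge of $G$ is a non-edge in one of them. Boxicity is a close relative of the \emph{dimension} of a poset $P$, the smallest number of linear orders with intersection $P$. In particular, Adiga, Bhowmick and Chandran~\cite{ABC} showed that $\dim(P)\le 2\,\bo(G)$, where $G$ is the comparability graph of $P$.

Two kinds of sparse graphs have received most of the attention. The first consists of graphs with an excluded minor. Planar graphs have boxicity at most three by a theorem of Thomassen~\cite{Tho86}. Esperet and Joret~\cite{EJ} obtained the bound $5g+3$ for graphs of genus $g$, and the correct order is now known to be $\sqrt{g\log g}$~\cite{Esp,SW}. They also pointed out the gap, for graphs with no $K_t$-minor, between a linear lower bound and their upper bound $O(t^4\log^2t)$. Esperet and Wiechert~\cite{EWi} reduced the latter to $O(t^2\log t)$.

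The second kind consists of graphs of maximum degree $\Delta$. Their boxicity can be $\Omega(\Delta\log\Delta)$~\cite{EKT,ABC}. After work of F\"uredi and Kahn~\cite{FK} and of Scott and Wood~\cite{SW}, a matching upper bound was found in 2026 by Groenland, Montgomery, Nenadov and Sauermann~\cite{GMNS}. Majumder and Mathew~\cite{MM} refined it to $O(k\log\Delta)$ for $k$-degenerate graphs.

A graph $H$ is a \emph{topological minor} of $G$ if some subgraph of $G$ is a subdivision of $H$. All the classes above are closed under topological minors, and one may ask what determines the boxicity of such a class. In this paper we show that, up to a logarithmic factor, it is the average degree. Our main result (Theorem~\ref{th:main}) is that
\[
\bo(G)=O(d\log d)
\]
whenever every topological minor of $G$ has average degree at most $d$. Graphs of maximum degree $d$ show that this is optimal. Together with a lower bound of Witkowski~\cite{Wit}, it places the largest boxicity of any class closed under topological minors between $d/80$ and $O(d\log d)$, where $d$ is the supremum of the average degrees in the class. Among the special cases are the bounds $O(t\log^{3/2}t)$ for graphs with no $K_t$-minor and $O(t^2\log t)$ for graphs with no subdivision of $K_t$, and the exact order $t\log t$ for graphs with no immersion of $K_t$.

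The proof uses the structure theorem of Grohe and Marx~\cite{GM}, whose parameters are large powers of $d$. The point is to make these parameters enter only through their logarithm. To this end we reduce to graphs that can be partitioned, along a tree, into parts of bounded degree, in such a way that no vertex has more than $d$ neighbors in the parts above its own. Inside one part we follow the method of Majumder and Mathew~\cite{MM}, whose work refines~\cite{GMNS}: levels, a fixed random palette, and the Local Lemma. The new ingredients are the partition, and an argument which lets all parts share the same $O(d\log d)$ coordinates.

\section{Orderings and sparse graphs}\label{sec:sparse}

We write $N[v]$ for the closed neighborhood of a vertex $v$, and $N(X)$ for the set of vertices outside $X$ with a neighbor in $X$. A \emph{sequence} is a list of distinct vertices, not necessarily all of them. It \emph{separates $u$ from $v$} if it contains $u$ and every vertex of $N[v]$ in the sequence comes after $u$. The following observation is standard (see~\cite{CFS}).

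\begin{lem}\label{lem:seq}
Suppose that $m\ge1$ sequences are given, and that for any two distinct non-adjacent vertices of $G$, one of the sequences separates one of the two from the other. Then $\bo(G)\le m$.
\end{lem}

\begin{proof}
Complete a sequence by appending the missing vertices, let $\pi(v)$ be the position of $v$, and map $v$ to $[\min\pi(N[v]),\pi(v)]$. If $uv$ is an edge with $\pi(u)<\pi(v)$, then both intervals contain $\pi(u)$. If the sequence separates $u$ from $v$, then the two intervals are disjoint.
\end{proof}

Let $d$ be a positive integer. We call $G$ \emph{$d$-sparse} if $H$ has average degree at most $d$ whenever a subgraph of $G$ can be obtained from $H$ by subdividing each edge at most once. Subgraphs of $d$-sparse graphs are $d$-sparse. In the rest of this section $G$ is $d$-sparse, and we record three consequences.

A set $Z\subseteq V(G)$ is \emph{closed} if every vertex outside $Z$ has at most $d$ neighbors in $Z$. An intersection of closed sets is closed, so every set $K$ lies in a smallest closed set $\cl(K)$, and $K\subseteq K'$ implies $\cl(K)\subseteq\cl(K')$.

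\begin{lem}\label{lem:closure}
$|\cl(K)|\le2|K|$ for every $K\subseteq V(G)$.
\end{lem}

\begin{proof}
Starting with $K$, add a vertex with more than $d$ neighbors in the current set for as long as this is possible. The final set is closed. If $j$ vertices were added, it spans at least $dj$ edges and at most $d(|K|+j)/2$ edges. Hence $j\le|K|$.
\end{proof}

The vertices of $G$ may have exponentially many different neighborhoods in a set $R$. The next lemma covers these by a few small sets. The auxiliary graph in its proof is a familiar device, used for instance in~\cite{OOW}.

\begin{lem}\label{lem:cover}
Let $R$ and $W$ be disjoint sets of vertices, such that each vertex of $W$ has at most $d$ neighbors in $R$. Then there is a family of at most $|R|^2$ subsets of $R$, each of size at most $d+1$, such that every non-empty set $N(v)\cap R$ with $v\in W$ is contained in one of them.
\end{lem}

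\begin{proof}
Let $H$ be the edgeless graph on $R$, and examine the vertices $v\in W$ one at a time. If $N(v)\cap R$ is not a clique of $H$, add one of its missing edges to $H$, and put $N(v)\cap R$ in the family. This happens at most $\binom{|R|}{2}$ times.

At the end, $G$ contains the graph obtained from $H$ by subdividing each edge once, so every subgraph of $H$ has average degree at most $d$. Order $R$ so that each vertex has at most $d$ earlier neighbors in $H$. For each $w\in R$, put in the family the set formed by $w$ and its earlier neighbors. These $|R|$ sets cover all cliques of $H$, and hence all remaining sets $N(v)\cap R$.
\end{proof}

The last lemma is essentially Lemma~5 of~\cite{MM}. We include a short proof.

\begin{lem}\label{lem:levels}
Suppose that $G$ has maximum degree at most $\Delta$, where $\Delta\ge1$, and let $D=\lceil\log(4\Delta)\rceil$. There is a function $\lambda:V(G)\to\mathbb{Z}$ such that $|\lambda(u)-\lambda(v)|\le D$ for every edge $uv$, and every vertex $v$ has at most $4d$ neighbors $w$ with $\lambda(w)\ge\lambda(v)$.
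\end{lem}

\begin{proof}
Start with $\lambda=0$. Increase $\lambda(v)$ by one whenever $v$ has more than $4d$ neighbors $w$ with $\lambda(w)\ge\lambda(v)$, or a neighbor $w$ with $\lambda(w)>\lambda(v)+D$. It suffices to show that the process stops.

At a given moment, let $W_i=\{v:\lambda(v)\ge i\}$ and $s=\sum_{i\ge0}2^i|W_i|$. Each vertex of $W_{i+1}$ was once raised from $i$ to $i+1$. Thus it has more than $4d$ neighbors in $W_i$, or a neighbor in $W_{i+D+1}$. As $G[W_i]$ has average degree at most $d$,
\[
|W_{i+1}|\le\tfrac14|W_i|+\Delta|W_{i+D+1}|.
\]
Multiplying by $2^{i+1}$ and summing gives $s-|V(G)|\le s/2+s/4$. So $s\le4|V(G)|$ at all times, while every step increases the integer $s$.
\end{proof}

\section{Graphs with an excluded subdivision}\label{sec:structure}

Let $(B_x:x\in V(T))$ be a tree-decomposition of a graph $G$. Its \emph{adhesion} is the largest size of $B_x\cap B_y$ for an edge $xy$ of $T$. The \emph{torso} at $x$ is obtained from $G[B_x]$ by turning each such set $B_x\cap B_y$ into a clique. When $T$ is rooted, $K_x$ denotes the intersection of $B_x$ with the bag of the parent of $x$, and $K_x=\emptyset$ at the root.

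A graph has \emph{layered treewidth} at most $w$ if it has a tree-decomposition and a vertex partition into layers $L_0,L_1,\ldots$, such that each edge lies within a layer or joins consecutive layers, and each bag has at most $w$ vertices in each layer.

We rely on two structure theorems. The first is the quantitative form of the Grohe--Marx theorem due to Erde and Wei{\ss}auer~\cite[Theorem~4]{ErW}.

\begin{thm}\label{th:EW}
Every graph with no subdivision of $K_t$ has a tree-decomposition of adhesion less than $t^2$ in which every torso has fewer than $t^2$ vertices of degree at least $2t^4$, or has no $K_{2t^2}$-minor.
\end{thm}

The second combines two results. Gorsky, Seweryn and Wiederrecht~\cite[Theorem~1.1]{GSW} proved the Graph Minor Structure Theorem with polynomial bounds: graphs with no $K_h$-minor are clique-sums of almost-embeddable graphs in which the Euler genus, the number of apex vertices, and the number and width of the vortices are all $h^{O(1)}$. Dujmovi\'c, Morin and Wood~\cite[Theorem~22]{DMW} proved that an almost-embeddable graph with Euler genus $g$, with $p$ vortices of width $k$ and with no apex vertices has layered treewidth at most $(k+1)(2g+2p+3)$.

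\begin{thm}\label{th:GSW}
There is a constant $a$ such that, for $h\ge5$, every graph with no $K_h$-minor has a tree-decomposition in which every torso has layered treewidth at most $h^a$ after the removal of at most $h^a$ vertices.
\end{thm}

We call a graph \emph{$k$-tame} if it has a tree-decomposition of adhesion at most $k$ in which every torso has at most $k$ vertices of degree greater than $k$. Subgraphs of $k$-tame graphs are $k$-tame. A graph is \emph{$k$-good} if its vertices can be colored with three colors, not necessarily properly, so that any two color classes induce a $k$-tame graph. The next two lemmas adapt the layering argument behind the low treewidth colorings of DeVos \emph{et al.}~\cite{DV}.

\begin{lem}\label{lem:glue}
If $G$ has a tree-decomposition of adhesion at most $s$ whose torsos are $k$-good, then $G$ is $(k+s)$-good.
\end{lem}

\begin{proof}
Root the decomposition, and fix a suitable coloring of each torso $G_x$. Give each vertex the color that it has in the torso closest to the root among those containing it. Let $U$ be the union of two color classes, and let $H_x=G_x[B_x\cap U]$.

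The graph $H_x-K_x$ is $k$-tame. Adding $K_x\cap U$ to all bags of a decomposition witnessing this, we obtain a decomposition which shows that $H_x$ is $(k+s)$-tame. If $y$ is a child of $x$, then $K_y\cap U$ is a clique in both $H_x$ and $H_y$, so it lies in a bag of each of their decompositions. Join these two bags by a tree edge, for every such pair $x,y$. The result is a tree-decomposition of $\bigcup_xH_x$. The new adhesion sets have size at most $s$ and were already cliques, so the torsos have not changed. Hence $\bigcup_xH_x$ is $(k+s)$-tame, and so is its subgraph $G[U]$.
\end{proof}

\begin{lem}\label{lem:good}
Graphs of layered treewidth at most $w$ are $2w$-good. For $t\ge2$, graphs with no subdivision of $K_t$ are $t^{O(1)}$-good.
\end{lem}

\begin{proof}
Suppose that a graph has layered treewidth at most $w$ after the removal of a set $Z$. Color each layer by its index modulo 3, and color $Z$ arbitrarily. When $Z$ and one color class are removed, every component lies in two consecutive layers. Hence any two color classes induce a graph having a tree-decomposition with bags of size at most $2w+|Z|$. The graph is therefore $(2w+|Z|)$-good, which gives the first statement. Note also that its cliques have at most $2w+|Z|$ vertices.

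It follows that the decomposition in Theorem~\ref{th:GSW} has adhesion at most $3h^a$ and $3h^a$-good torsos. By Lemma~\ref{lem:glue}, graphs with no $K_h$-minor are $6h^a$-good. Each torso in Theorem~\ref{th:EW} is thus $2t^4$-tame or $6(2t^2)^a$-good, and a second application of Lemma~\ref{lem:glue} completes the proof.
\end{proof}

In a tame graph a vertex can still have many neighbors in the bags above it. We now use closed sets to remove this defect. Partitions of a similar flavor were studied by Liu and Wood~\cite{LW} for graphs of bounded treewidth.

\begin{lem}\label{lem:partition}
Let $G$ be $d$-sparse and $k$-tame, with $k\ge1$. There are a rooted tree $T$ and a partition $(P_x:x\in V(T))$ of $V(G)$, with empty parts allowed, which satisfy the following. Let $V_x$ be the union of the parts indexed by $x$ and its descendants, and let $A_x=N(V_x)$.
\begin{itemize}
\item[(a)] If an edge joins $P_x$ and $P_z$ with $x\ne z$, then one of $x,z$ is an ancestor of the other.
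\item[(b)] $|A_x|\le4k$, and every vertex of $V_x$ has at most $d$ neighbors in $A_x$.
\item[(c)] For $u\in P_x$, let $S(u)$ be the set of all $w\in P_x$ such that $w\in N[u]$, or $\{u,w\}\subseteq A_y$ for some child $y$ of $x$. Then $|S(u)|\le4k$.
\end{itemize}
\end{lem}

\begin{proof}
Root a tree-decomposition witnessing that $G$ is $k$-tame. Directly above each node $x$, insert a new node whose bag consists of $K_x$ and the vertices of degree greater than $k$ in the torso at $x$. From now on $T$, $B_x$ and $K_x$ refer to the new decomposition. We have $|K_x|\le2k$ for all $x$. For $u\in B_x\setminus K_x$, let
\[
Q(u)=(N[u]\cap B_x)\cup\bigcup\{K_y: y\text{ is a child of }x\text{ and }u\in K_y\}.
\]
If $x$ is a new node, then $Q(u)\subseteq B_x$ and $|B_x|\le 2k$. Otherwise $u$ has degree at most $k$ in the old torso at $x$, and $Q(u)$ lies in its closed neighborhood there. In both cases $|Q(u)|\le2k$.

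Let $U_x$ be the union of the sets $B_z\setminus K_z$, where $z$ ranges over $x$ and its descendants. Then $U_x\cap K_x=\emptyset$ and $N(U_x)\subseteq K_x$. Moreover, $U_x$ is the disjoint union of $B_x\setminus K_x$ and the sets $U_y$ for the children $y$ of $x$, and no edge joins two of these sets $U_y$. We define
\[
V_x=U_x\setminus\cl(K_x).
\]
At the root this is $V(G)$.

We claim that $V_y\subseteq V_x$ when $y$ is a child of $x$. A vertex of $V_y$ has all its neighbors in $U_y\cup K_y$, so those outside $V_y$ belong to $\cl(K_y)$. As the vertex itself is not in $\cl(K_y)$, there are at most $d$ of them. This shows that $V(G)\setminus V_y$ is closed. It contains $K_x$, and therefore $\cl(K_x)$, which proves the claim. The same argument, applied to an arbitrary node, shows that $A_x\subseteq\cl(K_x)$ and that every vertex of $V_x$ has at most $d$ neighbors in $A_x$.

Let $P_x$ be obtained from $V_x$ by removing the sets $V_y$ for all children $y$ of $x$. These sets partition $V(G)$, and $V_x$ has the meaning given in the statement. Property (a) holds because no edge joins $U_y$ and $U_{y'}$ for distinct siblings $y,y'$. Property (b) follows from the previous paragraph and Lemma~\ref{lem:closure}.

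For (c), note that $P_x\cap U_y\subseteq\cl(K_y)$ for each child $y$ of $x$. Let $u\in P_x$. Suppose first that $u\in U_y$ for some child $y$. Then $N[u]\cap P_x\subseteq\cl(K_y)$, and $u\notin A_{y'}$ for all other children $y'$. Hence $S(u)\subseteq\cl(K_y)$.

Suppose next that $u\in B_x\setminus K_x$. Whenever $u$ has a neighbor in $U_y$ for a child $y$, we have $u\in K_y$, and so $K_y\subseteq Q(u)$. In that case both $P_x\cap U_y$ and $A_y$ lie in $\cl(Q(u))$. All other vertices of $N[u]\cap P_x$ belong to $B_x$, and thus to $Q(u)$. Hence $S(u)\subseteq\cl(Q(u))$. In both cases Lemma~\ref{lem:closure} gives $|S(u)|\le4k$.
\end{proof}

\section{Boxicity and average degree}\label{sec:main}

We will describe our sequences by assigning a word to each vertex. Let $M\ge16$ and $1\le r\le M$ be integers. Put $q=64r$, and let $\ell=2^b$ be the smallest power of two with $\ell\ge96\log M$. A \emph{word} is a function from $\mathbb{F}_2^b$ to $\mathbb{Z}_q$, and the $\ell$ elements of $\mathbb{F}_2^b$ are called \emph{positions}. A word $\gamma$ is \emph{free from} a set $\Phi$ of words if there are fewer than $\ell/8$ positions at which $\gamma$ agrees with some member of $\Phi$. If $|\Phi|\le r$ and $\gamma$ is uniformly random, then
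\begin{equation}\label{eq:free}
\Pr(\gamma\text{ is not free from }\Phi)\le\binom{\ell}{\ell/8}64^{-\ell/8}\le\Big(\frac{8e}{64}\Big)^{\ell/8}\le M^{-12}.
\end{equation}
The following is a variant of the palette argument in~\cite[Section~2.4]{MM}.

\begin{lem}\label{lem:palette}
There are words $\gamma_1,\ldots,\gamma_{M^7}$ with the following property. Let $\calF$ be a family of subsets of a finite set $P$, each of size at most $r$, such that every element lies in at most $2M^3$ members. Then there is a map $c:P\to\{1,\ldots,M^7\}$ such that for every $F\in\calF$,
\begin{itemize}
\item[(i)] $c$ is injective on $F$, and
\item[(ii)] every $\gamma_i$ is free from $\{\gamma_{c(w)}:w\in F,\ c(w)\ne i\}$.
\end{itemize}
\end{lem}

\begin{proof}
Choose the words independently and uniformly. Call a tuple $(i_1,\ldots,i_r)$ of indices \emph{bad} if it has a repeated entry, or if some $\gamma_i$ is not free from $\{\gamma_{i_s}:i_s\ne i\}$. The proportion of tuples with a repeated entry is at most $r^2/M^7\le M^{-5}$. By~\eqref{eq:free}, a fixed tuple satisfies the second condition with probability at most $M^7M^{-12}$. We may thus fix the words so that the proportion of bad tuples is at most $2M^{-5}$.

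Now choose the values of $c$ independently and uniformly. The values on a set $F\in\calF$ can be padded to a uniformly random tuple, and this tuple is bad if (i) or (ii) fails for $F$. So $F$ fails with probability at most $2M^{-5}$. This event depends only on the values on $F$, and $F$ meets at most $2M^4$ members of $\calF$, itself included. Since $e\cdot2M^{-5}\cdot2M^4\le1$, the Lov\'asz Local Lemma gives the required map.
\end{proof}

We can now bound the boxicity of good graphs. Observe that $k$ appears only inside the logarithm.

\begin{thm}\label{th:good}
For all positive integers $d$ and $k$, every $d$-sparse $k$-good graph has boxicity $O(d\log(d+k))$.
\end{thm}

\begin{proof}
A $k$-good graph has three $k$-tame induced subgraphs such that any two vertices lie together in one of them. An interval supergraph of an induced subgraph extends to an interval supergraph of the whole graph, by mapping the missing vertices to one long interval. At the cost of a factor 3, it is therefore enough to consider a $d$-sparse $k$-tame graph $G$.

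Apply Lemma~\ref{lem:partition} to $G$. Put $r=4d+1$ and $M=\max\{16,4k,r\}$, and take $q$, $\ell$ and the words $\gamma_i$ as above. We will construct $3q\ell+1=O(d\log M)$ sequences satisfying the hypothesis of Lemma~\ref{lem:seq}.

\medskip
\emph{Levels and colors.} Fix a node $x$. By (c), the graph $G[P_x]$ has maximum degree at most $M$. Lemma~\ref{lem:levels} assigns a \emph{level} $\lambda(v)$ to each $v\in P_x$, with $D=\lceil\log(4M)\rceil<\ell-1$. The sets
\[
F_v=\{w\in N[v]\cap P_x:\lambda(w)\ge\lambda(v)\}\qquad(v\in P_x)
\]
have size at most $r$.

A vertex $v\in V_x\setminus P_x$ lies in $V_y$ for some child $y$ of $x$, and $N(v)\cap P_x\subseteq A_y$. Hence $N(v)\cap P_x$ has size at most $d$, and is contained in $S(u)$ for each of its elements $u$. For every $u\in P_x$, apply Lemma~\ref{lem:cover} with $R=S(u)$ and $W=V_x\setminus P_x$. Let $\calF_x$ consist of all sets obtained in this way, together with the sets $F_v$. Then every non-empty set $N(v)\cap P_x$ with $v\in V_x\setminus P_x$ is contained in a member of $\calF_x$.

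Since $w\in S(u)$ is equivalent to $u\in S(w)$, each vertex lies in at most $M\cdot M^2+M\le2M^3$ members of $\calF_x$. Let $c$ be the map on $P_x$ given by Lemma~\ref{lem:palette} for this family. We do this for every node $x$.

\medskip
\emph{Words.} We assign a word $f(u)$ to each vertex $u$, treating the parts from the root downwards. When we reach $P_x$, the vertices of $A_x$ already have words, by (a). By (b), we can apply Lemma~\ref{lem:cover} with $R=A_x$ and $W=V_x$. This gives a family $\calA_x$ of at most $M^2$ sets of size at most $r$.

Let $\sigma_x$ be a uniformly random word. By~\eqref{eq:free}, the probability that $\gamma_i+\sigma_x$ is not free from $f(A)$, for some $i$ and some $A\in\calA_x$, is at most $M^7M^2M^{-12}<1$. Fix $\sigma_x$ for which this does not happen, and put
\[
f(u)=\gamma_{c(u)}+\sigma_x\qquad(u\in P_x).
\]
Adding the same word to two words does not change the positions where they agree. Consequently, for all $u\in P_x$, $v\in V_x$ and $F\in\calF_x$,
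\begin{equation}\label{eq:two}
\begin{gathered}
f(u)\text{ is free from }f(N(v)\cap A_x),\\
f(u)\text{ is free from }\{f(w):w\in F,\ c(w)\ne c(u)\}.
\end{gathered}
\end{equation}

\medskip
\emph{Sequences.} Label the residues modulo $\ell-1$ by the $\ell-1$ non-zero vectors of $\mathbb{F}_2^b$, and let $\xi(u)$ be the label of $\lambda(u)$. A position $j$ is \emph{active} for $u$ if the scalar product of $j$ and $\xi(u)$ is 1. Exactly $\ell/2$ positions are active for $u$. If $\xi(u)\ne\xi(w)$, then these vectors are linearly independent, and exactly $\ell/4$ positions are active for $u$ but not for $w$.

We fix three linear orders on each part. The order $<_1$ lists the vertices by decreasing level, with ties broken arbitrarily. The order $<_2$ also lists them by decreasing level, but breaks all ties in the opposite way. The order $<_3$ is the reverse of $<_1$.

For each position $j$, each $\alpha\in\mathbb{Z}_q$ and each $i\in\{1,2,3\}$, let $\pi_{j,\alpha,i}$ be the sequence of all vertices $u$ such that $j$ is active for $u$ and $f(u)(j)=\alpha$. It goes through the parts in a preorder of $T$, so that ancestors come first, and follows $<_i$ inside each part. One more sequence $\pi_0$ lists all vertices, part by part, in a depth-first postorder of $T$.

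\medskip
\emph{Separation.} Let $u\in P_x$ and $v\in P_z$ be distinct and non-adjacent. Suppose first that $x\ne z$ and that neither node is an ancestor of the other, say with $x$ before $z$ in the postorder. Then $z$, its descendants and its ancestors all come after $x$. By (a), $\pi_0$ separates $u$ from $v$.

In the remaining case we may assume by symmetry that $v\in V_x$, and that $\lambda(u)\ge\lambda(v)$ if $v\in P_x$. Let $F=F_v$ if $v\in P_x$, and $F=N(v)\cap P_x$ otherwise. Then $u\notin F$, and $F$ is empty or contained in a member of $\calF_x$. In particular, at most one vertex of $F$ has color $c(u)$. If there is such a vertex, we call it $w$. Let $B$ consist of $N(v)\cap A_x$ and of the vertices of $F$ other than $w$.

Call a position \emph{safe} if $f(u)$ agrees there with no word of $f(B)$. By~\eqref{eq:two}, fewer than $\ell/4$ positions are unsafe, so some safe position $j$ is active for $u$. For any such $j$, and for $\alpha=f(u)(j)$, the three sequences $\pi_{j,\alpha,i}$ contain $u$ and avoid $B$. The vertices of $V_x\setminus P_x$ can only appear after $u$ in these sequences. Since $N[v]\subseteq A_x\cup V_x$, it remains to deal with the vertices of $(N[v]\cap P_x)\setminus B$.

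If $v\notin P_x$, the only such vertex is $w$, if it exists. One of $<_1$ and $<_3$ puts $u$ before $w$, and the corresponding sequence separates $u$ from $v$.

If $v\in P_x$, every such vertex other than $w$ has level less than $\lambda(v)$, and so comes after $u$ in both $<_1$ and $<_2$. If $w$ does not exist or $\lambda(w)\le\lambda(u)$, then $\pi_{j,\alpha,1}$ or $\pi_{j,\alpha,2}$ separates $u$ from $v$. Otherwise
\[
0<\lambda(w)-\lambda(u)\le\lambda(w)-\lambda(v)\le D<\ell-1,
\]
and so $\xi(u)\ne\xi(w)$. Among the $\ell/4$ positions that are active for $u$ but not for $w$, at least one is safe. For this choice of $j$, the sequence $\pi_{j,\alpha,1}$ avoids $w$ and separates $u$ from $v$.
\end{proof}

Our main result follows at once.

\begin{thm}\label{th:main}
If every topological minor of $G$ has average degree at most $d$, where $d\ge2$, then $\bo(G)=O(d\log d)$. More generally, for integers $d\ge1$ and $t\ge2$, every $d$-sparse graph with no subdivision of $K_t$ has boxicity $O(d\log(d+t))$.
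\end{thm}

\begin{proof}
The second statement follows from Lemma~\ref{lem:good} and Theorem~\ref{th:good}. In the first statement, $G$ is $\lceil d\rceil$-sparse and contains no subdivision of $K_{\lceil d\rceil+2}$.
\end{proof}

In other words, a graph of large boxicity $m$ contains a subdivision of a graph of average degree $\Omega(m/\log m)$. A converse comes from a theorem of Witkowski~\cite[Theorem~3.2]{Wit}: every bipartite graph of average degree $x>0$ has a subgraph which is the comparability graph of a poset of dimension greater than $x/20$.

\begin{cor}\label{cor:class}
Let $\calC$ be a class closed under topological minors, and let $d$ be the supremum of the average degrees of its members. If $2\le d<\infty$, then
\[
d/80\le\max_{G\in\calC}\bo(G)=O(d\log d).
\]
\end{cor}

\begin{proof}
The upper bound is Theorem~\ref{th:main}. A graph of average degree $x>0$ has a bipartite subgraph of average degree at least $x/2$. By Witkowski's theorem and the inequality of~\cite{ABC} quoted in the introduction, it then has a subgraph of boxicity greater than $x/80$.
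\end{proof}

Neither estimate can be improved by more than a constant factor. The graphs of treewidth at most $k$ have $d=2k$ and boxicity at most $k+2$~\cite{CS}, while the graphs of maximum degree at most $\Delta$ have $d=\Delta$ and maximum boxicity $\Omega(\Delta\log\Delta)$. Corollary~\ref{cor:class} turns any bound on the average degree of such a class into a bound on its boxicity. Here are three examples. Recall that an \emph{immersion} of $K_t$ consists of $t$ vertices joined in pairs by edge-disjoint paths.

\begin{cor}\label{cor:examples}
The maximum boxicity is $O(t\log^{3/2}t)$ for graphs with no $K_t$-minor, $O(t^2\log t)$ for graphs with no subdivision of $K_t$, and $\Theta(t\log t)$ for graphs with no immersion of $K_t$.
\end{cor}

\begin{proof}
The three classes are closed under topological minors. Their members have average degree $O(t\sqrt{\log t})$~\cite{Kos,Tho84}, $O(t^2)$~\cite{BT,KS} and $O(t)$~\cite{DF}, respectively. The third class contains all graphs of maximum degree $t-2$, which gives the lower bound.
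\end{proof}

Theorem~\ref{th:good} also applies to some classes that contain subdivisions of all graphs. A graph is \emph{$(g,k)$-planar} if it can be drawn in a surface of Euler genus $g$ with at most $k$ crossings on each edge. The bound obtained for these graphs in~\cite{SW} from their layered treewidth is linear in $(g+1)(k+1)$.

\begin{cor}
Every $(g,k)$-planar graph $G$ has boxicity $O(\sqrt{s}\log s)$, where $s=(g+1)(k+1)\ge2$.
\end{cor}

\begin{proof}
Such a graph has layered treewidth $O(s)$~\cite{DEW}, so it is $O(s)$-good by Lemma~\ref{lem:good}. If a subgraph of $G$ arises from $H$ by subdividing each edge at most once, then $H$ is $(g,2k)$-planar, and has average degree $O(\sqrt s)$ by~\cite{OOW}. Hence $G$ is $O(\sqrt s)$-sparse, and Theorem~\ref{th:good} applies.
\end{proof}

We finish with posets. The \emph{adjacency poset} of $G$ has two elements $v',v''$ for each vertex $v$, and $u'<v''$ exactly when $uv$ is an edge. Esperet and Joret~\cite{EJ} showed that its dimension is at most $2\,\bo(G)+\chi(G)+4$. A graph whose subgraphs have average degree at most $d$ is $(\lfloor d\rfloor+1)$-colorable, so this inequality and the one from~\cite{ABC} give the following extension of the main theorem of~\cite{GMNS}.

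\begin{cor}
Suppose that every topological minor of $G$ has average degree at most $d$, where $d\ge2$. Then the adjacency poset of $G$ has dimension $O(d\log d)$, and so does every poset with comparability graph $G$.
\end{cor}

\section{Open questions}\label{sec:que}

Corollary~\ref{cor:class} leaves a logarithmic factor undetermined, and both extremes occur. In particular, we do not claim that the first two bounds of Corollary~\ref{cor:examples} are optimal. Is there a natural parameter that gives the maximum boxicity of every class closed under topological minors up to a constant factor?

The leading factor $d$ in Theorem~\ref{th:main} comes only from subdivisions with paths of length at most two. Longer paths are needed only to obtain the decomposition. Is there a fixed $p$ such that $\bo(G)\le d^{1+o(1)}$ whenever all graphs having a subdivision in $G$ with paths of length at most $p$ have average degree at most $d$? A positive answer would extend Corollary~\ref{cor:class}, in a weaker form, far beyond classes with an excluded subdivision.

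Finally, our constants are very large, and the proof depends on the polynomial version of the Graph Minor Structure Theorem through Lemma~\ref{lem:good}. A direct proof of that lemma would make the whole argument elementary.

\end{document}
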